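# Optimal a priori bounds and improved nonlinear smoothing for the Benjamin–Ono equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s>-1/2$ we determine, up to constants depending only on $s$, how large the $H^s$ norm of a periodic Benjamin–Ono solution with datum of norm $R$ can become. The answer is $R+R^{1+s}$ for $s\ge0$ and $R+R^{1/(1+s)}$ for $s<0$. We also prove that a variant of Tao's gauge transform has uniform-in-time nonlinear smoothing of every order less than $\min(2s+1,2)$. The best previous order was $\min(s+\frac12,1)$, for $s\ge0$.

## 1. Introduction

We consider real mean-zero solutions of
$$\partial_tu=\partial_x(|D|u-u^2),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\quad D=-i\partial_x. \tag{BO}$$
The function $2u(-t,x)$ solves the equation as normalized in [IMOS].

Integrals over $\mathbb T$ use normalized measure. We write $e_n=e^{inx}$ and $\langle k\rangle=\max(1,|k|)$, and $H^s_0$ denotes the real mean-zero subspace of $H^s$. Let $\Pi$ project onto frequencies $n\ge0$, and let $\Pi_-=1-\Pi$. Put
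$$F=\partial_x^{-1}u,\qquad g=e^{iF},\qquad w=\partial_x\Pi\bar g,\qquad z=\Pi(\bar g\,\Pi u).$$
Here $w$ is Tao's gauge transform [Tao].

The Lax operator $Lf=Df-\Pi(uf)$ on $\Pi L^2$ has conserved eigenvalues $\lambda_0<\lambda_1<\cdots$. Let $\Omega$ be the Fourier multiplier on $\Pi L^2$ whose symbol is the sequence of Benjamin–Ono frequencies
$$\omega_n=\sum_{0\le k<n}(2\lambda_k+1).$$

### Known results

Isom, Mantzavinos, Oh and Stefanov [IMOS] proved $\|u(t)\|_{H^s}\le C\langle t\rangle^{3(s-1/2)+\varepsilon}$ for $\frac12<s\le1$. They derived this from local-in-time smoothing of $w$, of any order less than $\min(s-\frac16,\frac13)$. To my knowledge, the best later results are as follows.

* **Bounds.** Gérard, Kappeler and Topalov [GKT1] proved global well-posedness in the sharp range $s>-\frac12$, with $\sup_t\|u(t)\|_{H^s}\le C(s,R)$ when $\|u_0\|_{H^s}\le R$. See also Killip, Laurens and Vişan [KLV]. For $-\frac12<s<0$, Talbut [Tal] obtained the explicit bound $C_s(R+R^{1/(1+2s)})$. For $s\in\frac12\mathbb N$, the usual argument with the classical conservation laws gives $C_s(R+R^{1+2s})$.
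* **Smoothing.** For $s\ge0$, Gérard, Kappeler and Topalov [GKT3] proved that $w(t)-e^{it\Omega}w(0)$ gains $\min(s+\frac12,1)$ derivatives, uniformly in time. With $\Omega$ replaced by $D^2-\|u_0\|_2^2$, they gain $\min(2s,1)$ derivatives with linear growth in time. Both gains lose $\varepsilon$ at $s=\frac12$. They remark, without proof, that smoothing also holds for some negative $s$.

### New results

Throughout, $r=s+1$ and $p=2s+2$. Define
$$E_s(u)=\sum_{n\ge0}\int_{\lambda_n}^{n}\langle\lambda\rangle^{2s}\,d\lambda,\qquad G_s(u)=\|g\|_{\dot H^{s+1}}^2,$$
$$X_s(u)=\begin{cases}\|u\|_{H^s}^2+\|u\|_{p}^p,& s\ge0,\\[2pt] \inf\{\|v\|_{H^s}^2+\|b\|_{p}^p:\ u=v+b,\ v,b\text{ real}\},&-\frac12<s<0.\end{cases}$$

**Theorem 1.** Let $s>-\frac12$. Every smooth real mean-zero $u$ satisfies
$$E_s(u)\simeq_s G_s(u)\simeq_s X_s(u).$$
Consequently, for all $u_0\in H^s_0$ and $t\in\mathbb R$,
$$X_s(u(t))\simeq_s X_s(u_0),\qquad G_s(u(t))\simeq_s G_s(u_0).$$

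The constants do not depend on the size of $u$. For example, let $s\ge0$ and let $u^\varepsilon$ solve $\partial_tu=\partial_x(\varepsilon|D|u-u^2)$. Applying the theorem to $\varepsilon^{-1}u^\varepsilon(t/\varepsilon)$ shows that $\|u^\varepsilon\|_p^p+\varepsilon^{2s}\|u^\varepsilon\|_{H^s}^2$ stays comparable to its initial value, uniformly in $t$ and $\varepsilon>0$.

**Theorem 2.** For $s>-\frac12$ and $R>0$,
$$\sup\big\{\|u(t)\|_{H^s}:\ t\in\mathbb R,\ \|u_0\|_{H^s}\le R\big\}\simeq_s\begin{cases}R+R^{1+s},&s\ge0,\\ R+R^{1/(1+s)},&s<0.\end{cases}$$

In particular, the optimal exponent stays below $2$ as $s\downarrow-\frac12$, whereas the exponent in [Tal] tends to infinity.

**Theorem 3.** Let $s>-\frac12$, $\|u_0\|_{H^s}\le R$ and $0\le\alpha<\min(2s+1,2)$.

(a) We have $\displaystyle\sup_t\|z(t)-e^{it\Omega}z(0)\|_{H^{s+\alpha}}\le C(s,\alpha,R)$.

(b) If also $\alpha\le2s$, then $\|z(t)-e^{it(D^2-\|u_0\|_2^2)}z(0)\|_{H^{s+\alpha}}\le C(s,\alpha,R)\langle t\rangle$.

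(c) If $|s|<\frac12$, then $\displaystyle\sup_t\|w(t)-e^{it\Omega}w(0)\|_{H^{2s+1/2}}\le C(s,R)$.

Thus replacing $w$ by $z$ doubles the uniform-in-time gain of [GKT3], up to the endpoint. Part (c) extends their theorem for $w$ itself to the whole negative range. I do not claim that the order in (a) is optimal.

Several ingredients come from earlier work. The equivalence $G_s\simeq X_s$ belongs to the lifting theory of circle-valued maps, due to Bourgain, Brezis, Mironescu and Nguyen (see [BM]); we include a proof. The new part of Theorem 1 is the comparison with the conserved quantity $E_s$, which uses trace arguments of Berezin–Lieb type. The quadratic part of $z$ is the normal form used by Ifrim and Tataru [IT]. Telescoping the eigenfunctions, as in Section 6, is an idea of Gérard, Kappeler and Topalov.

## 2. Preliminaries

We use the following published facts. In (F2)–(F4), $u$ is smooth, real and of mean zero.

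* **(F1)** [GKT1] For $s>-\frac12$, the flow on smooth data extends continuously to a map $H^s_0\to C(\mathbb R;H^s_0)$. Each $\lambda_n$ is continuous on $H^s_0$.
* **(F2)** [GK] The numbers $\delta_n=n-\lambda_n$ are conserved, nonnegative and nonincreasing in $n$, and $\sum_n\delta_n=\frac12\|u\|_2^2$.
* **(F3)** [GK] There is an orthonormal eigenbasis $(f_n)$ of $L$ with $\langle f_0,1\rangle>0$ and $\langle f_n,e_1f_{n-1}\rangle>0$. Along the flow, $\langle1,f_n(t)\rangle=e^{it\omega_n}\langle1,f_n(0)\rangle$.
* **(F4)** [GKT2, Appendix A] We have $e_{-n}f_n\to g$ in $L^2$.

We also use the Kato–Seiler–Simon bound for Schatten norms,
$$\|f(x)m(D)\|_{S^q}\le\|f\|_q\|m\|_{\ell^q},\qquad q\ge2.$$

The space $H^\rho$ multiplies $H^s$ when $\rho>\max(|s|,\frac12)$, and $H^{s+1}$ is an algebra. Hence $g\in H^{s+1}$ and $w,z\in H^s$ depend continuously on $u\in H^s_0$. So does $X_s$: for $s\ge0$ we have $H^s\subset L^p$, and for $s<0$ the function $X_s^{1/2}$ is Lipschitz. By (F1) and Fatou's lemma, it suffices to prove all estimates for smooth $u$, which we assume from now on.

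Define the spectral shift function $\xi=\sum_n\mathbf 1_{[\lambda_n,n)}\ge0$. Then
$$E_s=\int_{\mathbb R}\langle\lambda\rangle^{2s}\xi(\lambda)\,d\lambda,\qquad\int_{\mathbb R}\xi=\tfrac12\|u\|_2^2.$$
Since $Dg=ug$, Theorem 1 is immediate for $s=0$.

On the full space $L^2$, the operator $A=D-u=gD\bar g$ has the orthonormal eigenbasis $\varphi_k=ge_k$, $k\in\mathbb Z$, with $A\varphi_k=k\varphi_k$. Put $a_k=\widehat{\bar g}(k)$ and $\nu_k=|a_k|^2$. Then $\langle e_n,\varphi_k\rangle=a_{k-n}$. Since $A1=-u$,
$$\sum\nu_k=1,\qquad\sum k\nu_k=0,\qquad\sum k^2\nu_k=\|u\|_2^2,\qquad G_s=\sum|k|^p\nu_k. \tag{1}$$

Sums over $N,M,J$ run over $1,2,4,\dots$. Let $\mathcal F_N$ be the Fejér multiplier $(1-|k|/N)_+$. Let $V_N=2\mathcal F_{2N}-\mathcal F_N$, and let $V_{1/2}$ be the mean. The kernel of $V_N$ has $L^1$ norm at most $3$. Its symbol is $1$ for $|k|\le N$ and $0$ for $|k|\ge2N$. Set
$$g_N=(V_N-V_{N/2})g,\qquad h_N=|g_N|+N^{-1}|Dg_N|,\qquad S=\Big(\sum_NN^{p}h_N^2\Big)^{1/2}.$$
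By $|g|=1$, Bernstein's inequality and Plancherel's theorem,
$$h_N\lesssim\min(1,N^{-r}S),\qquad\|S\|_2^2\lesssim G_s. \tag{2}$$
We will repeatedly use
$$\sum_NN^a\min(1,N^{-b}y)\lesssim_{a,b} y^{a/b}\qquad(0<a<b,\ y\ge0). \tag{3}$$
The Hardy–Littlewood maximal function of $f$ is denoted by $f^*$.

## 3. Proof of Theorem 1 for $s>0$

### 3.1. Trace inequalities

For an integer $N\ge0$ put
$$\tau_N^+=\int_N^\infty\xi,\qquad\tau_N^-=\int_{-\infty}^{-N}\xi,\qquad\tau_N=\tau_N^++\tau_N^-.$$
Since $s>0$,
$$E_s\simeq\tau_0+\sum_NN^{2s}\tau_N. \tag{4}$$
For any integer $N$, let $B_N=\Pi(N-A)_+\Pi$, defined on $\Pi L^2$ by its quadratic form. It is nonnegative and trace class, with
$$\operatorname{Tr}B_N=\sum_k\nu_k\sum_{n\ge0}(N-n-k)_+=\tfrac12\sum_{k<N}(N-k)(N-k+1)\nu_k. \tag{5}$$

**Lemma 4.** For every integer $N\ge0$,
$$\tfrac12\sum_{k>N}(k-N)(k-N-1)\nu_k\le\tau_N,\qquad\operatorname{Tr}(B_N-2N)_+\le\tau_N, \tag{6}$$
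$$\tau_N\le3\sum_{|k|>N}k^2\nu_k. \tag{7}$$

*Proof.* As forms, $B_N\ge N-L$. By the min–max principle, the eigenvalues $\mu_0\ge\mu_1\ge\cdots$ of $B_N$ satisfy $\mu_n\ge(N-\lambda_n)_+$. Hence
$$d_N:=\operatorname{Tr}B_N-\operatorname{Tr}(N-L)_+=\sum_n\big[\mu_n-(N-\lambda_n)_+\big]$$
is a sum of nonnegative terms. By the definition of $\xi$,
$$\tau_N^-=\operatorname{Tr}(-N-L)_+,\qquad\tau_N^+=\tfrac12\|u\|_2^2+\tfrac12N(N+1)-\operatorname{Tr}(N-L)_+.$$
By (1), the last sum in (5), extended over all $k\in\mathbb Z$, equals $\frac12\|u\|_2^2+\frac12N(N+1)$. Therefore
$$\tau_N^+=\tfrac12\sum_{k>N}(k-N)(k-N-1)\nu_k+d_N. \tag{8}$$
This gives the first inequality in (6). The second follows from $\sum_n(\mu_n-2N)_+\le d_N+\tau_N^-$.

For (7), the same min–max argument gives
$$\tau_N^-\le\operatorname{Tr}B_{-N}\le\sum_{k<-N}k^2\nu_k. \tag{9}$$
It remains to bound $d_N$. Let $\varphi_k^+=\Pi\varphi_k$, $\varphi_k^-=\Pi_-\varphi_k$ and $\epsilon_k=\langle u\varphi_k^-,\varphi_k^+\rangle$. The equation $A\varphi_k=k\varphi_k$ shows that $\epsilon_k$ is real and
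$$\langle A\varphi_k^\pm,\varphi_k^\pm\rangle=k\|\varphi_k^\pm\|_2^2+\epsilon_k.$$
The operator $\Pi u\Pi_-$ is trace class because $u$ is smooth, so $\sum_k\epsilon_k=\operatorname{Tr}(\Pi u\Pi_-)=0$. Thus
$$\operatorname{Tr}(N-L)_+\ge\sum_{k<N}\langle(N-L)\varphi_k^+,\varphi_k^+\rangle=\operatorname{Tr}B_N+\sum_{k\ge N}\epsilon_k.$$
Since $\overline{\varphi_k^-}\in\Pi L^2$, we can write
$$-\epsilon_k=\langle(k+|D|+u)\varphi_k^-,\varphi_k^-\rangle=\langle(k+N+2|D|)\varphi_k^-,\varphi_k^-\rangle+\big\langle(-N-L)\overline{\varphi_k^-},\overline{\varphi_k^-}\big\rangle.$$
The functions $\overline{\varphi_k^-}$ are projections of an orthonormal family. So the last terms, summed over $k\ge N$, contribute at most $\tau_N^-$. Hence
$$d_N\le\sum_{k\ge N}\sum_{j\ge1}(k+N+2j)\nu_{k+j}+\tau_N^-\le2\sum_{l>N}l^2\nu_l+\tau_N^-.$$
Together with (8) and (9), this proves (7). ∎

Summing Lemma 4 by means of (4), and using $\sum k^2\nu_k=2\tau_0$ for small $k$, we obtain
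$$\|\Pi\bar g\|_{\dot H^r}^2\lesssim E_s\lesssim G_s. \tag{10}$$

### 3.2. Control of the $L^p$ norm

**Lemma 5.** There is an absolute constant $C_0$ with the following property. For all dyadic $M,N$ there is a function $q\ge0$ such that
$$Mh_M^2\le C_0N+q,\qquad\int q\le C_0\tau_N/M.$$

*Proof.* If $M<8N$, take $q=0$ and use $h_M\lesssim1$. Otherwise put $m=M/2$ and $\Lambda(k)=(1-|k|/m)_+$. The symbol of $\Pi(V_M-V_{M/2})$ is $\Lambda(k-2m)+\frac12\Lambda(k-3m)$.

For $c\in\{2m,3m\}$ and $y\in\mathbb T$, consider the unit vectors
$$\psi_y(x)=m^{-1/2}\sum_{0\le n<m}e^{in(x-y)},\qquad\phi_y(x)=e^{-ic(x-y)}\psi_y(x).$$
Since $|\psi_0|^2$ is the Fejér kernel,
$$\langle\phi_y,\bar g\psi_y\rangle=\sum_k\Lambda(k-c)\hat g(k)e^{iky}.$$
The frequencies of $\phi_y$ lie below $-m$. Therefore
$$m|\langle\phi_y,\bar g\psi_y\rangle|^2\le\langle(N-D)_+\bar g\psi_y,\bar g\psi_y\rangle=\langle B_N\psi_y,\psi_y\rangle,$$
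and so
$$M|\Pi g_M(y)|^2\lesssim N+\langle(B_N-2N)_+\psi_y,\psi_y\rangle.$$
By (6), the last term has $y$-integral at most $m^{-1}\operatorname{Tr}(B_N-2N)_+\le\tau_N/m$. Also by (6),
$$M\|\Pi_-g_M\|_2^2\le M\sum_{k>M/2}\nu_k\lesssim\tau_N/M.$$
This proves the assertion with $|g_M|$ in place of $h_M$. Finally, $M^{-1}Dg_M$ is the convolution of $g_M$ with a kernel of bounded $L^1$ norm. By Cauchy–Schwarz it satisfies a bound of the same form. ∎

Fix $0<\eta<1$ and a dyadic number $\ell\ge2C_0\eta^{-2}$. For $M\ge\ell$, Lemma 5 with $N=M/\ell$ gives
$$|\{h_M>\eta\}|\lesssim_\eta M^{-2}\tau_{M/\ell}.$$
For $M<\ell$, Chebyshev's inequality gives $|\{h_M>\eta\}|\lesssim_\eta\tau_0$.

Let $M_\eta(x)$ be the largest $M$ with $h_M(x)>\eta$, or $0$ if there is none. By (4),
$$\|M_\eta\|_p^p\le\sum_MM^p|\{h_M>\eta\}|\lesssim_\eta E_s.$$
Since $r>1$, (3) gives
$$|u|=|Dg|\le\sum_MMh_M\lesssim M_\eta+\sum_MM\min(\eta,M^{-r}S)\lesssim M_\eta+\eta^{1-1/r}S^{1/r}.$$
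Similarly, (2) and (3) give $|u|\lesssim S^{1/r}$. Writing $U=\|u\|_p^p$, we conclude that
$$U\lesssim G_s,\qquad U\le C_\eta E_s+C\eta^{2s}G_s, \tag{11}$$
with $C$ independent of $\eta$.

### 3.3. Conclusion

We claim that for $\gamma\in\{g,\bar g\}$ and smooth $f$,
$$\|\Pi(\gamma f)\|_{\dot H^s}^2\lesssim\|\Pi f\|_{\dot H^s}^2+\|f\|_p^2\,G_s^{s/r}. \tag{12}$$
To estimate the output frequencies in $[N,2N)$, split $\gamma=V_{N'}\gamma+(\gamma-V_{N'}\gamma)$, where $N'=\max(N/4,1/2)$. The first piece is bounded by $3$ and interacts only with frequencies of $f$ in $(N/2,5N/2)$. It gives the first term of (12). For the second piece, (2) and (3) give
$$\sum_NN^{2s}|\gamma-V_{N'}\gamma|^2\lesssim\sum_NN^{2s}\min(1,N^{-2r}S^2)\lesssim S^{2s/r}.$$
Hölder's inequality gives $\int|f|^2S^{2s/r}\le\|f\|_p^2\|S\|_2^{2s/r}$, which proves (12).

Apply (12) to $Dg=gu$, to $D\bar g=-\bar gu$, and to $u=-gD\bar g$. Since $u$ is real, we get
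$$G_s\lesssim\|u\|_{H^s}^2+U^{1/r}G_s^{s/r},\qquad\|u\|_{H^s}^2\lesssim\|\Pi\bar g\|_{\dot H^r}^2+U^{1/r}G_s^{s/r}.$$
Young's inequality and $U\lesssim G_s$ now yield $G_s\simeq X_s$ and $G_s\lesssim\|\Pi\bar g\|_{\dot H^r}^2+U$. By (10) and (11),
$$G_s\le C_\eta E_s+C\eta^{2s}G_s.$$
Choosing $\eta$ small gives $G_s\lesssim E_s$. The reverse inequality is in (10). ∎

## 4. Proof of Theorem 1 for $-\frac12<s<0$

Now $1<p<2$ and $L^p\subset H^s$. With $\zeta(y)=\int_{-y}^y\xi$, we have for each fixed $c>0$
$$E_s\simeq_c\sum_NN^{2s}\zeta(cN). \tag{13}$$
We use the convex function
$$\theta(y)=\sup_{|t|\le1}\big(ty-\tfrac12t^2\big)\simeq\min(y^2,|y|),$$
which equals $y^2/2$ on $[-1,1]$. For a self-adjoint Hilbert–Schmidt operator $K$, computing in an eigenbasis gives
$$\operatorname{Tr}\theta(K)=\sup\big\{\operatorname{Tr}(\Gamma K)-\tfrac12\operatorname{Tr}\Gamma^2:\ \Gamma\in S^2\text{ self-adjoint},\ \|\Gamma\|\le1\big\}. \tag{14}$$
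In particular, $\operatorname{Tr}\theta$ is convex. Since $\theta(3y)\le9\theta(y)$, it is subadditive up to a constant on sums of three operators.

### Step 1: $E_s\lesssim X_s$

On $\Pi L^2$ put $W=(D+N)^{1/2}$ and $K_N(f)=W^{-1}\Pi fW^{-1}$. As in [Tal],
$$\|K_N(f)\|_{S^2}^2=\sum_k\sum_{n\ge0}\frac{|\hat f(k)|^2}{(n+N)(n+|k|+N)}\lesssim\sum_k\frac{\log(2+|k|/N)}{N+|k|}|\hat f(k)|^2. \tag{15}$$
The Kato–Seiler–Simon bound, applied to $|f|^{1/2}W^{-1}\Pi$ in $S^{2q}$, gives
$$\|K_N(f)\|_{S^q}^q\lesssim_qN^{1-q}\|f\|_q^q\qquad(q>1). \tag{16}$$

Let $K=K_N(u)$, so that $L+N=W(1-K)W$ as forms. Put $K'=\min(K,\frac12)$. The rank $d$ of $K-K'$ is at most $8\operatorname{Tr}\theta(K)$. Let $\rho_0\ge\rho_1\ge\cdots$ be the eigenvalues of the positive, injective, compact operator
$$\mathcal R=W^{-1}(1-K')^{-1}W^{-1}.$$
The forms of $L+N$ and $\mathcal R^{-1}$ agree on a subspace of codimension $d$. By min–max, $\lambda_{n+d}+N\ge1/\rho_n$.

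The scalar inequality $(1-\min(y,\frac12))^{-1}\le1+y+4\theta(y)$ gives
$$\mathcal R\le W^{-2}+Z,\qquad Z=W^{-1}\big(K+4\theta(K)\big)W^{-1}.$$
Since $W^{-1}\in S^4$, the operator $Z$ is trace class. Since $u$ has mean zero, $K$ has zero diagonal in the basis $(e_n)$. Hence $\operatorname{Tr}Z\le4N^{-1}\operatorname{Tr}\theta(K)$.

Let $\psi(\lambda)=1/\max(\lambda+N,N/2)$, and let $P_m$ project onto the first $m$ eigenvectors of $\mathcal R$. By Ky Fan's maximum principle,
$$\sum_{n<m}\psi(\lambda_n)\le\frac{2d}N+\sum_{n<m}\rho_n\le\frac{2d}N+\sum_{n<m}\psi(n)+\operatorname{Tr}(P_mZ).$$
Letting $m\to\infty$ gives $\int(-\psi')\xi\le20N^{-1}\operatorname{Tr}\theta(K)$. Now $-\psi'\ge0$, and $-\psi'\gtrsim N^{-2}$ on $(-N/2,N/2)$. So $\zeta(N/2)\lesssim N\operatorname{Tr}\theta(K)$, and (13) gives
$$E_s\lesssim\sum_NN^{p-1}\operatorname{Tr}\theta(K_N(u)).$$

Given $u=v+b$, split $b$ at height $N$ and fix $1<q<p$. Using $\theta(y)\le\min(y^2,|y|^q)$, (15) and (16), we find
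$$E_s\lesssim\sum_N\Big(N^{p-1}\|K_N(v)\|_{S^2}^2+N^{p-2}\int_{|b|\le N}b^2+N^{p-q}\int_{|b|>N}|b|^q\Big)\lesssim\|v\|_{H^s}^2+\|b\|_p^p.$$

### Step 2: a lower bound from finite sections

Define
$$Y=\sum_NN^p\int\theta(\mathcal F_Nu/N).$$
We show that for every $\kappa\ge2$,
$$Y\le C_\kappa E_s+C\kappa^{1-p}X_s, \tag{17}$$
with $C$ independent of $\kappa$.

Work on $\operatorname{span}(e_0,\dots,e_{N-1})$, and let $T_f$ be the compression of multiplication by $f$ to this space. Set
$$\Theta=\operatorname{Tr}\theta\Big(\frac{D-T_u}{2N}\Big)-\operatorname{Tr}\theta\Big(\frac D{2N}\Big).$$
For real $f$ with $|f|\le1$, use $\Gamma=D/(2N)-T_f/2$ in (14). We have
$$\operatorname{Tr}(DT_u)=0,\qquad\operatorname{Tr}(T_fT_u)=N\int f\,\mathcal F_Nu,\qquad\operatorname{Tr}T_f^2\le N\int f^2.$$
Hence $\Theta\ge\frac N4\int\big(f\,\mathcal F_Nu/N-\frac12f^2\big)$. Optimizing in $f$ gives
$$\Theta\ge\frac N4\int\theta(\mathcal F_Nu/N). \tag{18}$$

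For an upper bound, let $\lambda_0'\le\dots\le\lambda_{N-1}'$ be the eigenvalues of $D-T_u$. By min–max, $\lambda_n'\ge\lambda_n$. The function $\chi(\lambda)=\theta(\lambda/(2N))-\lambda/(2N)$ satisfies $-1/N\le\chi'\le0$. Since $\operatorname{Tr}T_u=0$,
$$\Theta=\sum_{n<N}\big[\chi(\lambda_n')-\chi(n)\big]\le\sum_{n<N}\big[\chi(\max(\lambda_n,-\kappa N))-\chi(n)\big]+\frac1N\operatorname{Tr}(T_u-D-\kappa N)_+.$$
Because $T_u=T_{V_Nu}$, we have $T_u-D-\kappa N\le T_{(V_Nu-\kappa N)_+}$. Therefore
$$\Theta\le\frac{\zeta(\kappa N)}N+\int(V_Nu-\kappa N)_+. \tag{19}$$

If $u=v+b$, splitting $b$ at height $\kappa N/6$ gives
$$\int(V_Nu-\kappa N)_+\lesssim\frac{\|V_Nv\|_2^2}{\kappa N}+\int_{|b|>\kappa N/6}|b|.$$
Multiplied by $N^{p-1}$ and summed, the right side is $\lesssim\kappa^{-1}\|v\|_{H^s}^2+\kappa^{1-p}\|b\|_p^p$. Now (17) follows from (13), (18) and (19).

### Step 3: $X_s\lesssim Y$

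The functional $b\mapsto\|u-b\|_{H^s}^2+\|b\|_p^p$ is convex, continuous and coercive on $L^p$, so it has a minimizer $b$. With $v=u-b$, the Euler–Lagrange equation reads
$$\phi:=2\langle D\rangle^{2s}v=p|b|^{p-1}\operatorname{sgn}b.$$
It follows that
$$\int u\phi=2\|v\|_{H^s}^2+p\|b\|_p^p\ge X_s,\qquad\|\phi\|_{H^{-s}}^2+\|\phi\|_{p'}^{p'}\lesssim X_s.$$
Put $\Phi_N=\mathcal F_N(\phi\mathbf 1_{|\phi|\le N^{p-1}})$, $\Phi_{1/2}=0$ and $\phi_N=\Phi_N-\Phi_{N/2}$. Then
$$\sum_NN^{2-p}\|\phi-\Phi_N\|_2^2\lesssim\sum_NN^{2-p}\Big(\|\phi-\mathcal F_N\phi\|_2^2+\int_{|\phi|>N^{p-1}}\phi^2\Big)\lesssim\|\phi\|_{H^{-s}}^2+\|\phi\|_{p'}^{p'}.$$
Thus $\phi=\sum_N\phi_N$ in $L^2$, and $\sum_NN^{2-p}\|\phi_N\|_2^2\lesssim X_s$. Moreover $|\phi_N|\le2N^{p-1}$, and $\phi_N$ has frequencies $|k|<N$.

For $|t|\le2$ and $\varepsilon>0$ we have $|yt|\le C_\varepsilon\theta(y)+\varepsilon t^2$. Taking $y=V_Nu/N$ and $t=N^{1-p}\phi_N$ gives
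$$X_s\le\sum_N\int(V_Nu)\phi_N\le C_\varepsilon\sum_NN^p\int\theta(V_Nu/N)+C\varepsilon X_s.$$
The last sum is $\lesssim Y$, because $V_N=2\mathcal F_{2N}-\mathcal F_N$. Choosing $\varepsilon$ small gives $X_s\lesssim Y$. Then (17) with large $\kappa$ gives $X_s\lesssim E_s$.

### Step 4: $G_s\simeq X_s$

Let $u=v+b$ and $I_yf(x)=\int_x^{x+y}f$. For $0<y<1$, the symbol of $I_y$ is $O(\min(y,\langle k\rangle^{-1}))$, and $|I_yb|\lesssim yb^*$. Hence
$$G_s\simeq\int_0^1\|g(\cdot+y)-g\|_2^2\frac{dy}{y^{1+p}}\lesssim\int_0^1\!\!\int\big(|I_yv|^2+\min(1,yb^*)^2\big)\frac{dx\,dy}{y^{1+p}}\lesssim\|v\|_{H^s}^2+\|b\|_p^p.$$

Conversely, write $u=\lim_N\overline{V_Ng}\,DV_Ng$ and telescope. This gives $u=v+b$ with
$$v=\operatorname{Re}D\sum_Ng_N\overline{V_{N/2}g},\qquad b=\operatorname{Re}\sum_N\big(\bar g_N\,DV_Ng-g_N\,D\overline{V_{N/2}g}\big).$$
The function $g_N\overline{V_{N/2}g}$ has frequencies $|k|\le3N$ and is bounded by $3|g_N|$. Since $r>0$, we get $\|v\|_{H^s}^2\lesssim\sum_NN^{2r}\|g_N\|_2^2\lesssim G_s$.

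Since $r<1$, (2) gives $|DV_Ng|\le\sum_{M\le N}Mh_M\lesssim N\min(1,N^{-r}S)$. By (3) and $p>1$,
$$|b|\lesssim\sum_NN\min(1,N^{-p}S^2)\lesssim S^{2/p}.$$
Thus $X_s\lesssim G_s$. Since $E_s$ is conserved, Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**Upper bounds.** For $s\ge0$, the embedding $H^s\subset L^p$ gives
$$\|u(t)\|_{H^s}^2\lesssim X_s(u_0)\lesssim R^2+R^p.$$
For $s<0$, the embedding $L^p\subset H^s$ gives $\|u\|_{H^s}\lesssim X_s(u)^{1/2}+X_s(u)^{1/p}$, while $X_s(u(t))\lesssim X_s(u_0)\le R^2$.

The supremum is trivially at least $R$. It remains to prove the lower bounds for $s\ne0$ and large $R$.

**Lower bound for $s>0$.** Let $m=\|u_0\|_2^2$, and consider the Morawetz-type functional $I=\int Fu^2$. It satisfies $|I|\lesssim m^{3/2}$ for all time. Using $\partial_tF=|D|u-u^2+m$, we find
$$I'=m^2+\tfrac13\int u^4-\int u^2|D|u-2\int Fu_x|D|u.$$
The third term is at most $\|u\|_4^2\|u_x\|_2$ in absolute value. For the fourth, put $f=\Pi u$ and $f^y=e^{-yD}f$. Then $u_x|D|u=-2\operatorname{Im}\big((Df)^2\big)$, and
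$$\Big|\int F(Df)^2\Big|=\Big|\sum_{j,k\ge1}\frac{jk}{j+k}\hat u(j)\hat u(k)\overline{\hat u(j+k)}\Big|=2\Big|\int_0^\infty\!\!\int(Df^y)^2\,\overline{f^y}\,dx\,dy\Big|.$$
The Poisson kernel bounds give $|f^y|\lesssim f^*$ and $|Df^y|\lesssim\min((Df)^*,f^*/y)$. So this expression is
$$\lesssim\int(f^*)^2(Df)^*\lesssim\|u\|_4^2\|u_x\|_2.$$
By Young's inequality, $I'\ge m^2-C\|u_x\|_2^2$. Since $I$ is bounded,
$$\sup_t\|u(t)\|_{H^1}\gtrsim\|u_0\|_2^2.$$

Now take $u_0=\kappa\cos x$ with $\kappa\ge1$. At some time, $\|u(t)\|_{H^1}\gtrsim\kappa^2$. At all times, $\|u(t)\|_2\lesssim\kappa$ and, by the upper bound, $\|u(t)\|_{H^2}\lesssim\kappa^3$. Interpolate $H^1$ between $L^2$ and $H^s$ if $s\ge1$, and between $H^s$ and $H^2$ if $s<1$. In both cases, $\sup_t\|u(t)\|_{H^s}\gtrsim\kappa^{1+s}$.

**Lower bound for $s<0$.** For a large integer $\kappa$, let
$$u_0=2\kappa\big(\cos\kappa x+\cos(\kappa+1)x\big).$$
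Then $\|u_0\|_{H^s}\simeq\kappa^{1+s}$, $\|u_0\|_2=2\kappa$, $\hat u_0(1)=0$ and $\widehat{u_0^2}(1)=2\kappa^2$. The equation gives
$$\partial_t\hat u(1)=i\hat u(1)-i\widehat{u^2}(1),\qquad\partial_t\widehat{u^2}(1)=i\sum_{j+k=1}(|j|+|k|)\hat u(j)\hat u(k)-\tfrac{4i}3\widehat{u^3}(1).$$
By Theorem 1 at regularity $\frac12$, we have $|\partial_t\widehat{u^2}(1)|\lesssim X_{1/2}(u_0)\lesssim\kappa^3$. Hence, for $t\ge0$,
$$\hat u(t,1)=-2i\kappa^2t+O(\kappa t+\kappa^3t^2).$$
At $t=c/\kappa$, with $c$ small and fixed, this gives $\|u(t)\|_{H^s}\gtrsim\kappa\simeq\|u_0\|_{H^s}^{1/(1+s)}$. ∎

## 6. Proof of Theorem 3

Constants may now depend on $s,\alpha,R$. Let $\ell^2_\sigma$ be the sequence space with norm $\|\langle k\rangle^\sigma x_k\|_{\ell^2}$. Put
$$\beta_n=\langle u,f_n\rangle=-\lambda_n\langle1,f_n\rangle.$$
By (F3), $\beta_n(t)=e^{it\omega_n}\beta_n(0)$. By Theorem 2, the solution stays in a fixed ball of $H^s$. So part (a) follows from the static estimate
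$$\big\|(\hat z(n)-\beta_n)_{n\ge0}\big\|_{\ell^2_{s+\alpha}}\lesssim1\qquad\text{whenever }\|u\|_{H^s}\le R. \tag{20}$$
We prove it in four steps.

### Step 1: eigenvalues

Theorem 1 gives $E_s+\|a\|_{\ell^2_r}\lesssim1$. Since $\int_{-\delta_0}^0\langle\lambda\rangle^{2s}d\lambda\le E_s$ and $2s>-1$, we have $\delta_0\lesssim1$. Consequently
$$\sum_n\langle n\rangle^{2s}\delta_n\lesssim1. \tag{21}$$
By monotonicity, $\delta_n\lesssim\langle n\rangle^{-1-2s}$. Choose $n_0=n_0(s,R)\ge1$ with $\delta_{n_0}\le\frac12$. Then
$$|n-\lambda_m|\ge\tfrac12|n-m|\qquad(n\ge n_0,\ m\ge0). \tag{22}$$

### Step 2: one majorant for all eigenfunctions

Let $\tilde f_m=e_{-m}f_m$ and $\Xi_k=\sup_m|\widehat{\tilde f_m}(k)|\le1$. We claim that $\|\Xi\|_{\ell^2_r}\lesssim1$.

The eigenvalue equation says
$$(k+\delta_m)\widehat{\tilde f_m}(k)=\widehat{u\tilde f_m}(k)\qquad(k\ge-m),$$
and $\widehat{\tilde f_m}(k)=0$ for $k<-m$. First restrict the supremum to finitely many $m$. Then $\Xi$ decays rapidly, because the eigenfunctions are smooth, and
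$$\langle k\rangle\Xi_k\le(1+\delta_0)\Xi_k+(|\hat u|*\Xi)_k.$$
Choose $\max(|s|,\frac12)<\rho<r$. The product estimate $H^s\cdot H^\rho\subset H^s$ and the bound $\Xi\le1$ give
$$\|\Xi\|_{\ell^2_r}\lesssim\|\Xi\|_{\ell^2_\rho}\le\varepsilon\|\Xi\|_{\ell^2_r}+C_\varepsilon.$$
Absorption and monotone convergence prove the claim.

Set $Q_k=(|\hat u|*\Xi)_{-k}$. Then $\|Q\|_{\ell^2_s}\lesssim1$, and for $m,j\ge0$,
$$|\widehat{uf_m}(-j)|\le Q_{m+j},\qquad|\beta_m|\le Q_m,\qquad|\langle1,f_m\rangle|\le\Xi_{-m}. \tag{23}$$

### Step 3: the diagonal term

We claim that $c_n=\langle f_n,\varphi_n\rangle=\langle\tilde f_n,g\rangle$ satisfies
$$|c_n-1|\lesssim n^{-1-2s}\qquad(n\ge1). \tag{24}$$
The identity $L(e_1f)=e_1(L+1)f-\widehat{uf}(-1)$ gives
$$(\lambda_l-\lambda_{k-1}-1)\langle e_1f_{k-1},f_l\rangle=-\widehat{uf_{k-1}}(-1)\,\langle1,f_l\rangle.$$
By (F2), $|\lambda_l-\lambda_{k-1}-1|\ge|l-k|$. Since $\langle e_1f_{k-1},f_k\rangle>0$, Parseval's identity and (23) yield
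$$\|\tilde f_k-\tilde f_{k-1}\|_2^2\le2\sum_{l\ne k}|\langle e_1f_{k-1},f_l\rangle|^2\lesssim Q_k^2(k^{-2}+y_k^2),\qquad y_k^2:=\sum_{l\ge k/2,\ l\ne k}\frac{\Xi_{-l}^2}{(l-k)^2}.$$
Here $\|y\|_{\ell^2_r}\lesssim1$. By Cauchy–Schwarz,
$$\eta_n:=\sum_{k>n}\|\tilde f_k-\tilde f_{k-1}\|_2\lesssim n^{-1/2-s}+n^{-1-2s}\lesssim n^{-1/2-s}.$$
By (F4), $\|g-\tilde f_k\|_2\le\eta_n$ for $k\ge n$. Thus $\operatorname{Re}(1-c_n)=\frac12\|g-\tilde f_n\|_2^2\le\eta_n^2$. Since $\langle\tilde f_k-\tilde f_{k-1},\tilde f_k\rangle$ is real,
$$|\operatorname{Im}(1-c_n)|=\Big|\sum_{k>n}\operatorname{Im}\langle\tilde f_k-\tilde f_{k-1},\,g-\tilde f_k\rangle\Big|\le\eta_n^2.$$
This proves (24).

### Step 4: the off-diagonal terms

Expanding $\Pi u$ in the eigenbasis gives
$$\hat z(n)=\langle\Pi u,\varphi_n\rangle=\sum_m\beta_m\langle f_m,\varphi_n\rangle.$$
Pairing $Af_m=\lambda_mf_m-\Pi_-(uf_m)$ with $\varphi_n$ gives
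$$(n-\lambda_m)\langle f_m,\varphi_n\rangle=-\sum_{j\ge1}\widehat{uf_m}(-j)\,a_{n+j}.$$
By (22)–(24), for $n\ge n_0$,
$$|\hat z(n)-\beta_n|\lesssim n^{-1-2s}Q_n+\mathcal T_n,\qquad\mathcal T_n=\sum_{m\ge0,\ m\ne n}\ \sum_{j\ge1}\frac{Q_mQ_{m+j}|a_{n+j}|}{|n-m|}. \tag{25}$$

**Lemma 6.** Let $|\sigma|<\frac12$, and let $Q\ge0$ and $a$ be any sequences with $\|Q\|_{\ell^2_\sigma}\le1$ and $\|a\|_{\ell^2_{\sigma+1}}\le1$. Then
$$\|\mathcal T\|_{\ell^2(N\le n<2N)}\lesssim_\sigma N^{-1-3\sigma}\log(2N).$$

*Proof.* If $n/2\le m\le2n$, Cauchy–Schwarz gives $\sum_jQ_{m+j}|a_{n+j}|\lesssim N^{-1-2\sigma}$. Young's convolution inequality then gives the stated bound for this part.

For the other $m$, localize to $\langle m\rangle\in[M,2M)$ and $j\in[J,2J)$. Then $|n-m|\gtrsim N+M$. For integer intervals $I,I'$, the Minkowski and Cauchy–Schwarz inequalities give
$$\Big\|\sum_{j\in I}x_{n+j}y_j\Big\|_{\ell^2(n\in I')}\le\min(|I|,|I'|)^{1/2}\|x\|_{\ell^2(I+I')}\|y\|_{\ell^2(I)}. \tag{26}$$
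Apply (26) to the sum in $j$ and then to the sum in $m$. The localized piece has norm
$$\lesssim\frac{\min(N,J)^{1/2}\min(M,J)^{1/2}}{(N+M)(N+J)^{1+\sigma}M^\sigma(M+J)^\sigma}.$$
Up to constants, this is bounded as follows.

| Region | Bound |
|---|---|
| $M,J\le N$ | $N^{-2-\sigma}M^{1/2-\sigma}J^{1/2}(J^{-\sigma}+N^{-\sigma})$ |
| $J\le N<M$ | $N^{-1-\sigma}JM^{-1-2\sigma}$ |
| $M\le N<J$ | $N^{-1/2}M^{1/2-\sigma}J^{-1-2\sigma}$ |
| $M,J>N$ | $N^{1/2}\min(M,J)^{-1/2-\sigma}\max(M,J)^{-1-2\sigma}$ |

Since $|\sigma|<\frac12$, each row sums over $M,J$ to $O(N^{-1-3\sigma})$. ∎

Choose $\sigma\le s$ with $|\sigma|<\frac12$ and $\alpha<2\sigma+1$. Since $n^{s-\sigma}\le(n+j)^{s-\sigma}$, Lemma 6 applied to $Q$ and $\langle k\rangle^{s-\sigma}a_k$ gives
$$N^{s+\alpha}\|\mathcal T\|_{\ell^2(N\le n<2N)}\lesssim N^{\alpha-1-2\sigma}\log(2N),$$
which is summable over dyadic $N$. The first term in (25) is bounded in $\ell^2_{s+\alpha}$ because $\alpha<1+2s$. The terms with $n<n_0$ are bounded by $\|z\|_{H^s}\lesssim1$ and (23). This proves (20), and hence (a).

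### Parts (b) and (c)

In (b) we have $s\ge0$. By (F2) and (21),
$$0\le\omega_n-n^2+\|u_0\|_2^2=2\sum_{k\ge n}\delta_k\lesssim\langle n\rangle^{-2s}.$$
So the two propagators differ by $O(|t|)$ as operators from $\Pi H^s$ to $H^{3s}$. Part (b) now follows from (a).

For (c), note that
$$w=-i\Pi(\bar gu)=-iz-i\Pi(\bar g\,\Pi_-u).$$
By (a) with $\alpha=s+\frac12$, it suffices to bound the last term in $H^{2s+1/2}$ on balls of $H^s_0$. Its $n$th Fourier coefficient has modulus $|\sum_{j\ge1}a_{n+j}\hat u(-j)|$, which is bounded for $n=0$.

Let $b_J=J^r\|a\|_{\ell^2([J,4J))}$, so that $\sum_Jb_J^2\lesssim1$. Applying (26) on dyadic blocks in $j$, and using $|s|<\frac12$, we get
$$N^{2s+1/2}\Big\|\sum_{j\ge1}a_{n+j}\hat u(-j)\Big\|_{\ell^2(N\le n<2N)}\lesssim\sum_{J\ge N}(N/J)^{1+2s}b_J.$$
The right side is square summable over dyadic $N$. This proves (c). ∎
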